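\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\U}{{\mathcal{U}}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\submaj}{\prec_w}
\newcommand{\maj}{\prec}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[A short proof of Thompson's theorem]{A short proof of Thompson's theorem for II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Skoufranis determined the diagonals of the operators in a II$_1$ factor with prescribed singular values, relying on Ravichandran's Schur-Horn theorem. We prove both theorems from first principles. The required operator is obtained as a farthest point of a convex set.
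\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two classical results describe the diagonal of a matrix in terms of spectral data. By the work of Schur \cite{Sch} and Horn \cite{Ho}, the diagonals of the self-adjoint matrices with eigenvalue list $\lambda$ are the real vectors majorized by $\lambda$. By the work of Thompson \cite{Th} and Sing \cite{Si}, the diagonals of the matrices with singular value list $\sigma$ are the complex vectors whose moduli are submajorized by $\sigma$ and satisfy one further inequality.

Both results have counterparts in a II$_1$ factor $\M$, where the diagonal is replaced by the conditional expectation onto a MASA. For $T \in \M$, consider the norm closures
\[
\O(T) = \overline{\{ UTU^* \mid U \in \U(\M) \}}, \qquad
\N(T) = \overline{\{ UTV \mid U,V \in \U(\M) \}}.
\]
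Majorization $\maj$ and submajorization $\submaj$ in $\M$ are recalled in Section \ref{sec:preliminaries}.

The self-adjoint problem was posed by Arveson and Kadison \cite{AK}. Approximate versions and special cases appear in \cite{AM,BR,DFHS}, and the full solution is due to Ravichandran \cite{Ra}.

\begin{thm}[Ravichandran] \label{thm:schur-horn}
Suppose that $\A$ is a MASA in a II$_1$ factor $\M$, with normal conditional expectation $E$. For every self-adjoint $T \in \M$,
\[
E(\O(T)) = \{ A \in \A \mid A = A^*,\ A \maj T \}.
\]
\end{thm}

The counterpart of Thompson's theorem is the main result of Kennedy and Skoufranis \cite{KS}.

\begin{thm}[Kennedy-Skoufranis] \label{thm:thompson}
Suppose that $\A$ is a MASA in a II$_1$ factor $\M$, with normal conditional expectation $E$. For every $T \in \M$,
\[
E(\N(T)) = \{ A \in \A \mid A \submaj T \}.
\]
\end{thm}

The proof in \cite{KS} passes through three successively weaker dominance hypotheses and then invokes Theorem \ref{thm:schur-horn}. That theorem is proved in \cite{Ra} by solving the problem on a small corner, enlarging the corner by transfinite induction, and then refining the construction so that no corner is left over.

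Here we give a short proof of Theorem \ref{thm:thompson} that assumes no form of the Schur-Horn theorem, not even the one for matrices. A change of sign reduces Theorem \ref{thm:thompson} to the self-adjoint problem. To solve the latter we show that, for self-adjoint $A \in \A$ with $A \maj T$, every farthest point in the $2$-norm of the convex set
\begin{equation} \label{eq:K}
\K = \{ S \in \M \mid S = S^*,\ S \maj T,\ E(S) = A \}
\end{equation}
belongs to $\O(T)$. There are no partial solutions to assemble, and no separability assumption is made.

The closest earlier argument is that of Dykema, Fang, Hadwin and Smith \cite[Theorem 5.3]{DFHS}, which is in the tradition of Lindenstrauss's proof of Lyapunov's theorem \cite{Li}. They showed that every extreme point of $\K$ belongs to $\O(T)$, provided that $E$ has a non-zero kernel on every non-zero corner $P\M P$. They left open whether this hypothesis always holds. We keep their set and their idea of perturbing inside a spectral corner, but we do not need the hypothesis: at a farthest point an approximate kernel is enough. Recently, Bisch and C\'aceres \cite{BC} also avoided the kernel question, in proving the carpenter property for subfactors of uniform infinite index. They pass from an approximate kernel to an exact projection by a controlled iteration. The general idea of getting exact solutions from approximate perturbations at a well-chosen point is familiar from the Baire category method for differential inclusions (see e.g.\ \cite{Ce}).

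Section \ref{sec:preliminaries} collects standard facts, Section \ref{sec:main} contains the proof of Theorem \ref{thm:thompson}, and Section \ref{sec:relationship} records that Theorem \ref{thm:schur-horn} has been proved along the way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\M$, $\A$ and $E$ are as in Theorem \ref{thm:thompson}, $\tau$ is the tracial state on $\M$, and $\|X\|_2 = \tau(X^*X)^{1/2}$. The map $E$ is a positive, trace-preserving $\A$-bimodule map, and is contractive for both $\|\cdot\|$ and $\|\cdot\|_2$. Closed operator norm balls of $\M$ are complete in the $2$-norm. For projections $P,Q \in \M$, Kaplansky's formula gives
\begin{equation} \label{eq:kaplansky}
\tau(P \wedge Q) = \tau(P) + \tau(Q) - \tau(P \vee Q).
\end{equation}

\subsection{Majorization and submajorization}

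Let $X \in \M$ be self-adjoint, with spectral measure $p_X$. Its \emph{eigenvalue function} is
\[
\lambda_s(X) = \inf \{ t \in \bR \mid \tau(p_X((t,\infty))) \leq s \}, \quad s \in [0,1).
\]
This is the non-increasing, right-continuous function with the same distribution as $X$. The \emph{singular value function} of an arbitrary $X \in \M$ is $\mu_s(X) = \lambda_s(|X|)$. As in \cite{Hi,KS}, the relation $X \submaj T$ means that
\[
\int_0^r \mu_s(X)\, ds \leq \int_0^r \mu_s(T)\, ds, \quad \forall r \in [0,1].
\]
For self-adjoint $X$ and $T$, the relation $X \maj T$ means that $\tau(X) = \tau(T)$ and that the same inequalities hold with $\lambda$ in place of $\mu$.

For self-adjoint $X$ and $t \in \bR$, put
\[
\phi_X(t) = \tau((X-t)_+) = \max \{ \tau((X-t)P) \mid P \in \Proj(\M) \}.
\]
The second expression shows that $\phi_X(t)$ is convex in $X$ and in $t$, and that
\begin{equation} \label{eq:lipschitz}
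|\phi_X(t) - \phi_Y(t)| \leq \|X - Y\|_2 \leq \|X-Y\|.
\end{equation}
The right derivative of $\phi_X$ at $t$ is $-\tau(p_X((t,\infty)))$. Hence $\phi_X$ determines the distribution of $X$, and is affine on every interval that misses the spectrum of $X$.

Since $\phi_X(t) = \int_0^1 (\lambda_s(X) - t)_+\, ds$, we have
\begin{equation} \label{eq:young}
\int_0^r \lambda_s(X)\, ds \leq \phi_X(t) + rt, \quad \forall r \in [0,1],\ t \in \bR,
\end{equation}
with equality if $t = \lambda_r(X)$, and also if $r = \tau(p_X((t,\infty)))$. This yields the classical criterion
\begin{equation} \label{eq:criterion}
X \maj T \quad \Longleftrightarrow \quad \tau(X) = \tau(T) \ \text{ and } \ \phi_X \leq \phi_T.
\end{equation}
Note also that
\begin{equation} \label{eq:reflection}
\phi_{-X}(-t) = \phi_X(t) - \tau(X) + t.
\end{equation}
Thus $X \maj T$ implies $\phi_{\pm X}(\|T\|) \leq \phi_{\pm T}(\|T\|) = 0$. It follows that $\|X\| \leq \|T\|$, and that $\phi_T - \phi_X$ vanishes outside $[-\|T\|,\|T\|]$. In particular, the elements majorized by $T$ form a closed, bounded, convex subset of $L^2(\M,\tau)$.

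\subsection{Unitary orbits}

The first part of the next lemma is due to Kamei \cite{Ka}, and the second is observed in \cite{KS}.

\begin{lem} \label{lem:orbits}
Let $S,T \in \M$.
\begin{enumerate}
\item If $S$ and $T$ are self-adjoint, then $S \in \O(T)$ if and only if $\phi_S = \phi_T$.
\item In general, $S \in \N(T)$ if and only if $\phi_{|S|} = \phi_{|T|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity follows from (\ref{eq:lipschitz}). Suppose $\phi_S = \phi_T$, and partition $\bR$ into intervals $I$ of length $\eps$. Then $\tau(p_S(I)) = \tau(p_T(I))$, so there is a unitary $U$ with $Up_T(I)U^* = p_S(I)$ for every $I$. It satisfies $\|S - UTU^*\| \leq \eps$.

(2) We have $|UTV| = V^*|T|V$ for unitaries $U,V$, the absolute value is norm continuous, and every $X \in \M$ is a unitary times $|X|$. Hence $S \in \N(T)$ if and only if $|S| \in \O(|T|)$.
\end{proof}

\subsection{Farthest points}

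We need a special case of a theorem of Edelstein \cite{Ed}. We include a proof, which uses the method of Borwein and Preiss \cite{BP}.

\begin{lem} \label{lem:farthest}
Let $K$ be a non-empty, closed, bounded subset of a Hilbert space $H$. There are $\xi \in H$ and $z \in K$ such that $\|x - \xi\| \leq \|z - \xi\|$ for every $x \in K$.
\end{lem}

\begin{proof}
Let $f_0(x) = 2\|x\|^2$. For $n \geq 1$, choose $x_n \in K$ with $f_{n-1}(x_n) \geq \sup_K f_{n-1} - 8^{-n}$, and let $f_n(x) = f_{n-1}(x) - 2^{-n}\|x - x_n\|^2$. Since $f_n(x_n) = f_{n-1}(x_n)$,
\[
2^{-n} \|x_{n+1} - x_n\|^2 = f_{n-1}(x_{n+1}) - f_n(x_{n+1}) \leq 8^{-n} + 8^{-n-1}.
\]
Hence $(x_n)$ converges to some $z \in K$. The functions $f_n$ converge uniformly on $K$, so $z$ maximizes their limit on $K$. Up to an additive constant this limit is $\|x - \xi\|^2$, where $\xi = -\sum_{n \geq 1} 2^{-n} x_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
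\section{Main Result} \label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Outline of the proof}

Let $S$ be a farthest point of the set $\K$ in (\ref{eq:K}), and suppose that $S \notin \O(T)$. We will find a corner of $\M$ in which both $S$ and $A$ can be perturbed while remaining majorized by $T$. This corner contains perturbations $Y$ of a fixed size with $\|E(Y)\|$ as small as we like. The diagonal of $S \pm Y$ is then only slightly wrong, and it can be repaired exactly by mixing in a small amount of a perturbation of $A$. So both $S + Y$ and $S - Y$ are very close to $\K$, which the parallelogram law forbids.

\subsection{Perturbations that preserve majorization}

The first lemma is a version of the perturbation step in \cite[Theorem 5.3]{DFHS}.

\begin{lem} \label{lem:perturbation}
Let $X,T \in \M$ be self-adjoint with $X \maj T$, let $J$ be a compact interval on which $\phi_X < \phi_T$, and let $P = p_X(J)$. There is $\eps > 0$ such that $X + Y \maj T$ for every self-adjoint $Y \in P \M P$ with $\tau(Y) = 0$ and $\|Y\| \leq \eps$.
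\end{lem}

\begin{proof}
Choose $\eps > 0$ such that $\phi_X + \eps \leq \phi_T$ on $J_\eps = J + [-\eps,\eps]$. By (\ref{eq:lipschitz}), $\phi_{X+Y} \leq \phi_T$ on $J_\eps$.

Now let $t \notin J_\eps$. The operators $X$ and $X+Y$ commute with $P$ and agree on $P^\perp$. Their parts in $P \M P$ have the same trace, and have spectra in $J_\eps$, where $x \mapsto (x-t)_+$ is affine. Hence $\phi_{X+Y}(t) = \phi_X(t) \leq \phi_T(t)$, and (\ref{eq:criterion}) applies.
\end{proof}

The second lemma is the Schur inequality of \cite{Hi,AK}, together with its case of equality. The commutative form of the latter underlies the decomposition of a martingale coupling into irreducible components \cite{BJ}.

\begin{lem} \label{lem:schur}
Let $S \in \M$ be self-adjoint and let $A = E(S)$. Then $\phi_A \leq \phi_S$. If equality holds at two points $a < b$, then
\[
p_S((a,b)) \leq p_A((a,b)).
\]
\end{lem}

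\begin{proof}
The projection $Q = p_A((t,\infty))$ belongs to $\A$, so
\[
\phi_A(t) = \tau((S-t)Q) \leq \tau((S-t)_+Q) \leq \phi_S(t).
\]
Equality at $t = a$ forces $(S-a)_+Q^\perp = 0$, that is, $p_S((a,\infty)) \leq p_A((a,\infty))$. By (\ref{eq:reflection}), the same argument applies to $-S$ at $t = -b$, and gives $p_S((-\infty,b)) \leq p_A((-\infty,b))$. Taking the meet of these two inequalities completes the proof.
\end{proof}

\subsection{Perturbations with small diagonal}

\begin{lem} \label{lem:small-diagonal}
Let $P \in \M$ be a non-zero projection. There are self-adjoint contractions $Y_k \in P \M P$ such that
\[
\tau(Y_k) = 0, \qquad \|Y_k\|_2^2 \to \tau(P), \qquad \|E(Y_k)\| \to 0.
\]
\end{lem}

\begin{proof}
We first make the diagonal small in the $2$-norm, using a well-known property of anticommuting operators. The II$_1$ factor $P \M P$ contains a sequence of commuting unital copies of $M_2(\bC)$. Take anticommuting self-adjoint unitaries $B_n, C_n$ in the $n$-th copy, and form the Jordan-Wigner products $W_n = B_1 \cdots B_{n-1} C_n$. These are pairwise anticommuting self-adjoint unitaries of $P\M P$, so $(\sum_{n \leq N} c_n W_n)^2 = (\sum_{n \leq N} c_n^2) P$ for real $c_n$. If $\chi$ is a character of $\A$ and $c_n = \chi(E(W_n))$, then
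\[
\sum_{n \leq N} c_n^2 = \chi \Big( E \Big( \sum_{n \leq N} c_n W_n \Big) \Big) \leq \Big( \sum_{n \leq N} c_n^2 \Big)^{1/2}.
\]
Thus $\sum_{n \leq N} E(W_n)^2 \leq 1$ for every $N$. Taking traces gives $\|E(W_n)\|_2 \to 0$.

We pass to the operator norm by averaging $k$ compressions of $W_n$ whose diagonals are large on disjoint sets. Fix $k$ and $n$. Starting from $P_1 = P$, define for $j = 1,\ldots,k$
\[
X_j = P_j W_n P_j, \qquad Q_j = p_{|E(X_j)|}((1/k,\infty)), \qquad P_{j+1} = P_j \wedge Q_j^\perp.
\]
For $i < j$ we have $E(X_j)Q_i = E(X_jQ_i) = 0$, so the projections $Q_j \in \A$ are pairwise orthogonal. Since $|E(X_j)| \leq 1/k + Q_j$, the self-adjoint contraction $Z = (X_1 + \cdots + X_k)/k \in P\M P$ satisfies $\|E(Z)\| \leq 2/k$.

Keep $k$ fixed and let $n \to \infty$. If $\tau(P - P_j) \to 0$, as is trivially the case for $j = 1$, then $\|X_j - W_n\|_2 \leq 2\|P - P_j\|_2 \to 0$, and so by (\ref{eq:kaplansky}) and Chebyshev's inequality,
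\[
\tau(P_j - P_{j+1}) \leq \tau(Q_j) \leq k^2 \|E(X_j)\|_2^2 \to 0.
\]
By induction, $\|X_j - W_n\|_2 \to 0$ for every $j \leq k$. Hence $\|Z\|_2^2 \to \tau(P)$.

For each $k$, let $Z_k$ be such an element $Z$ with $\|Z_k\|_2^2$ within $1/k$ of $\tau(P)$. Then $\gamma_k = \tau(Z_k)/\tau(P) \to 0$, because $\tau(Z_k) = \tau(E(Z_k))$. We may therefore take $Y_k = (Z_k - \gamma_k P)/(1 + |\gamma_k|)$.
\end{proof}

\subsection{The self-adjoint case}

\begin{prop} \label{prop:self-adjoint}
If $A \in \A$ and $T \in \M$ are self-adjoint and $A \maj T$, then there is a self-adjoint $S \in \M$ such that $E(S) = A$ and $\phi_S = \phi_T$.
\end{prop}

\begin{proof}
The set $\K$ in (\ref{eq:K}) contains $A$, and is closed and bounded in $L^2(\M,\tau)$. By Lemma \ref{lem:farthest}, some $S \in \K$ is farthest from some $\xi \in L^2(\M,\tau)$. Lemma \ref{lem:schur} and (\ref{eq:criterion}) give
\[
\phi_A \leq \phi_S \leq \phi_T.
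\]
Suppose for a contradiction that $\phi_S \neq \phi_T$.

The function $\phi_T - \phi_S$ is continuous and compactly supported. Let $t_0$ be the largest point at which it attains its maximum. Then it is not convex on any neighbourhood of $t_0$. So $\phi_S$ is not affine near $t_0$, and $t_0$ lies in the spectrum of $S$. Choose a compact interval $J$, with $t_0$ in its interior, on which $\phi_S < \phi_T$. Then $p_S(J) \neq 0$.

Let $(a,b)$ be the component of the bounded open set $\{ \phi_A < \phi_T \}$ that contains $J$. All three functions agree at $a$ and at $b$, so $p_S(J) \leq p_A((a,b))$ by Lemma \ref{lem:schur}. Choose a compact interval $J' \subset (a,b)$ so large that $\tau(p_A((a,b) \setminus J')) < \tau(p_S(J))$. By (\ref{eq:kaplansky}),
\[
P = p_S(J) \wedge p_A(J') \neq 0.
\]

Take $Y_k \in P \M P$ as in Lemma \ref{lem:small-diagonal}, and let $\delta_k = \|E(Y_k)\| + 1/k$, so that $\delta_k \to 0$. Both $Y_k$ and $\delta_k^{-1}E(Y_k)$ are self-adjoint contractions of trace zero. The first is supported under $p_S(J)$. The second is supported under $p_A(J')$, since $P \leq p_A(J') \in \A$. Applying Lemma \ref{lem:perturbation} to $(S,J)$ and to $(A,J')$ gives $\eps > 0$ such that, for every $k$,
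\[
S \pm \eps Y_k \maj T \qquad \text{and} \qquad A \mp \eps \delta_k^{-1} E(Y_k) \maj T.
\]
The convex combinations
\[
S_k^{\pm} = \frac{1}{1+\delta_k} \big( S \pm \eps Y_k \big) + \frac{\delta_k}{1+\delta_k} \big( A \mp \eps \delta_k^{-1} E(Y_k) \big)
\]
are majorized by $T$ and satisfy $E(S_k^\pm) = A$, so they belong to $\K$. Moreover, $\|S_k^\pm - (S \pm \eps Y_k)\| \leq 2\delta_k \|T\| \to 0$. The choice of $S$ and the parallelogram law now give
\[
\|S - \xi\|_2^2 \geq \frac{\|S_k^+ - \xi\|_2^2 + \|S_k^- - \xi\|_2^2}{2} \longrightarrow \|S - \xi\|_2^2 + \eps^2 \tau(P),
\]
which is a contradiction.
\end{proof}

\subsection{The general case}

It remains to turn submajorization into majorization, which we do by changing the sign of the smallest singular values. For matrices, sign changes also appear in Tam's derivation of Thompson's theorem from Kostant's convexity theorem \cite{Ta} (see also \cite{LT}).

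\begin{proof}[Proof of Theorem \ref{thm:thompson}]
Let $A \in \A$. As in \cite{KS}, write $A = U|A|$ with $U \in \U(\A)$.

Suppose that $A \submaj T$. Then $0 \leq \tau(|A|) \leq \tau(|T|)$. By the intermediate value theorem, there is $c \in [0,1]$ such that the function
\[
f(s) = \begin{cases} \mu_s(T) & 0 \leq s < c, \\ -\mu_s(T) & c \leq s < 1 \end{cases}
\]
has integral $\tau(|A|)$. We claim that
\[
\int_0^r \mu_s(A)\, ds \leq \int_0^r f(s)\, ds, \quad \forall r \in [0,1].
\]
For $r \leq c$ this is the hypothesis. For $r \geq c$, the right side is at least $\int_0^1 f(s)\, ds = \tau(|A|)$, and the left side is at most $\tau(|A|)$.

Let $T'$ be the element corresponding to $f$ in a trace-preserving copy of $L^\infty([0,1))$ in $\M$. Its eigenvalue function is the non-increasing rearrangement of $f$, so $\int_0^r f(s)\, ds \leq \int_0^r \lambda_s(T')\, ds$, with equality for $r = 1$. Hence $|A| \maj T'$. By Proposition \ref{prop:self-adjoint}, there is a self-adjoint $S' \in \M$ with the same distribution as $f$ such that $E(S') = |A|$. Let $S = US'$. Then $E(S) = A$, and $|S| = |S'|$ has the distribution of $|f|$, which is that of $|T|$. By Lemma \ref{lem:orbits}, $S \in \N(T)$.

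Conversely, suppose that $A = E(S)$ with $S \in \N(T)$. Fix $r \in [0,1)$, and let $t = \mu_r(T)$ and $Q = p_{|A|}((t,\infty))$. Writing $S = V|S|$ with $V$ unitary, we have $S = V(|S| - t)_+ + R$ with $\|R\| \leq t$. Therefore
\[
\phi_{|A|}(t) + t\tau(Q) = \tau(Q|A|) = \tau(QU^*S) \leq \phi_{|S|}(t) + t\tau(Q).
\]
Since $\phi_{|S|} = \phi_{|T|}$ by Lemma \ref{lem:orbits}, it follows from (\ref{eq:young}) that
\[
\int_0^r \mu_s(A)\, ds \leq \phi_{|A|}(t) + rt \leq \phi_{|T|}(t) + rt = \int_0^r \mu_s(T)\, ds.
\]
The case $r = 1$ follows by continuity, so $A \submaj T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Schur-Horn theorem} \label{sec:relationship}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Kennedy and Skoufranis showed in \cite[Section 4]{KS} that Theorem \ref{thm:thompson} implies Theorem \ref{thm:schur-horn}. This did not give a new proof of Theorem \ref{thm:schur-horn}, which was an input to their argument. It was not an input to the argument above, and it can be read off directly.

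\begin{proof}[Proof of Theorem \ref{thm:schur-horn}]
If $S \in \O(T)$, then $\phi_{E(S)} \leq \phi_S = \phi_T$ by Lemmas \ref{lem:schur} and \ref{lem:orbits}, and $\tau(E(S)) = \tau(T)$. Hence $E(S) \maj T$. The reverse inclusion follows from Proposition \ref{prop:self-adjoint} and Lemma \ref{lem:orbits}.
\end{proof}

\end{document}
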